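\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs,mathtools,amssymb,enumitem}
\usepackage[left=90pt,right=90pt]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Invasion below threshold]{Caught but not stopped: invasion below threshold for gene drives and other reaction--diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gene drive that declines when rare is usually expected to be stoppable. In dimensions one and two this can fail, for a general reason. Consider a reaction--diffusion system for an invader and any number of other components, with no comparison principle, in which the resident state recovers when the invader is absent. We prove that, at a backward bifurcation, the invader spreads at a positive speed. It also spreads in all nearby systems, including those in which its linear growth rate is negative. Only boundedness is required of the dynamics behind the front. As a first consequence, in the drive--brake model of Girardin, Calvez and D\'ebarre, there is an open set of threshold drives that invade despite a release of the brake over the whole habitat, although almost every well-mixed population returns to the wild type. As a second consequence, threshold drives can invade against demographic feedback for every positive growth rate, even if they are eradication drives. The proof combines Fujita's blow-up mechanism, a universal bound for small solutions and an occupation estimate for Brownian motion near an arbitrary moving boundary.
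\end{abstract}

\keywords{spreading, gene drive, brake, backward bifurcation, Fujita exponent, Allee effect}
\subjclass[2020]{35K57, 35B40, 35B53, 92D10, 92D25}
\maketitle

\section{Introduction}

A gene drive is an allele that is transmitted to more than half of the offspring of a heterozygous parent, and can therefore invade a population in spite of a fitness cost. Before one is released, it is important to know whether its spread could be halted. Two safeguards have been proposed. One is to use \emph{threshold} drives, which decline when rare \cite{TSN}. The other is a \emph{brake}, an allele that converts the drive as the drive converts the wild type \cite{WLG}.

Girardin, Calvez and D\'ebarre \cite{GCD} studied both safeguards in space. In their model the drive has a threshold exactly when its cost $a$ exceeds $\frac12$. For such a drive they proved that a brake of small enough cost restores the wild type everywhere, and they conjectured the same for every brake less costly than the drive. For $a<\frac12$ they proved persistence of spatially homogeneous solutions. They argued for a spatial invasion, with a justification limited to $a\leq\frac14$. A drive may also be held back by the demographic decline it causes. Girardin and D\'ebarre \cite{GD} found numerically that a narrow range of threshold drives overcomes this effect, and estimated the sign of the speed of traveling waves in parts of the parameter plane. The limits of zero and infinite growth rate were analyzed in \cite{KGCD}.

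In both models an invader provokes a response that works against it, and there is no comparison principle. The general spreading results that we know of for such systems, for instance those of Ducrot, Giletti and Matano \cite{DGM}, rest on a positive linear growth rate $\lambda$, and they produce the speed $2\sqrt\lambda$. For $\lambda\leq0$, as for a prey with an Allee effect chased by a predator, the picture comes mostly from formal asymptotics and simulations. These show fronts, pulses, patchy spread and extinction \cite{OL,PMV}. Scalar equations \cite{HR,AW} suggest that near a subcritical bifurcation fronts are pushed and keep advancing beyond the linear threshold; see also \cite{vS}. For a system this cannot be read from a local bifurcation analysis, because the solution leaves the neighborhood of the equilibrium. It may then trigger a response that wipes it out, and there may be no stable invaded state at all.

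We prove that the scalar picture is nevertheless correct for general systems in dimensions one and two. Whatever happens behind the front, the invader leaves a tail ahead of it, and in these dimensions the tail always grows back.

\subsection{The models}

In the \emph{drive--brake model} \cite{GCD}:
\begin{itemize}
\item $u$, $v$ and $o=1-u-v$ are the frequencies of the drive, the brake and the wild type, so that $(u,v)$ lies in the invariant triangle $\mathsf T=\{u,v\geq0,\ u+v\leq1\}$;
\item $a,b\in(0,1)$ are the costs of the drive and the brake, and $h\in[0,1]$ is the dominance of the brake;
\item $n(t,x)$, $x\in\R^N$, is a given population density, with $\nabla\log n$ bounded and H\"older continuous.
\end{itemize}
The equations are
\begin{equation}\label{brake}
\begin{cases}
\partial_tu-\Delta u-2\nabla\log n\cdot\nabla u=u\,(w_D/w-1),\\
\partial_tv-\Delta v-2\nabla\log n\cdot\nabla v=v\,(w_B/w-1),
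\end{cases}
\end{equation}
where $w=o\,w_O+u\,w_D+v\,w_B$ and
\[
w_O=o+(1-hb)v,\qquad w_D=(1-a)(u+2o),\qquad w_B=(1-b)(v+2u)+(1-hb)o.
\]

In the \emph{demographic model} \cite{GD}, $u\geq 0$ and $n_O\geq0$ are the densities of the drive and the wild type, $n=u+n_O\leq1$, and $\mu>0$ is the intrinsic growth rate:
\begin{equation}\label{demo}
\begin{cases}
\partial_tu-\Delta u=u\left((1-a)\left(1+\frac{n_O}{n}\right)(1+\mu(1-n))-1\right),\\
\partial_tn_O-\Delta n_O=n_O\left(\frac{n_O}{n}(1+\mu(1-n))-1\right).
\end{cases}
\end{equation}
Again the drive has a threshold if $a>\frac12$. It is an \emph{eradication} drive, meaning that a pure drive population dies out, if $\mu<\frac a{1-a}$.

Our general framework is the system
\begin{equation}\label{sys}
\begin{cases}
\partial_tu-\Delta u=u f(U),\\
\partial_tz-D\Delta z=g(U),
\end{cases}
\qquad U=(u,z)\in\R\times\R^m.
\end{equation}
Here $u$ is the invader, $z$ is the deviation of all other components from the resident state, and $D=\operatorname{diag}(d_1,\dots,d_m)$ with $d_i>0$. All solutions are understood to take values in a fixed compact set $\mathsf K\subset[0,+\infty)\times\R^m$ containing $0$. We use the maximum norm for $U$ and $z$. The open Euclidean ball is denoted by $B_L(x)$, and $B_L=B_L(0)$. We make three assumptions.
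\begin{enumerate}[label=(A\arabic*)]
\item The function $f$ is bounded, $uf$ and $g$ are Lipschitz continuous on $\mathsf K$, and
\[
f(U)=\lambda+f_uu+f_z\cdot z+O(|U|^2),\qquad g(U)=u\,g_u+Jz+O(|U|^2)
\]
for some $\lambda,f_u\in\R$, $f_z,g_u\in\R^m$ and $J\in\R^{m\times m}$.
\item There are $\delta_0,R_0>0$ such that the solutions in $[0,+\infty)\times\R^N$ with $u\equiv0$ and $|z(0,\cdot)|\leq\delta_0$ in $B_{R_0}$ tend to $0$ as $t\to+\infty$, locally uniformly in $x$ and uniformly with respect to the solution.
\item Either $\lambda>0$, or we are in the \emph{critical case}: $\lambda=0$, $N\leq2$, the eigenvalues of $J-sD$ have negative real part for all $s\geq0$, and
\[
\kappa=f_u-f_z\cdot J^{-1}g_u>0.
\]
\end{enumerate}
Assumption (A2) concerns only the system without the invader: a large enough resident patch recolonizes its surroundings. The inequality $\kappa>0$ is the usual criterion for a backward bifurcation \cite{CCS}. The critical case is the subject of this paper. The case $\lambda>0$ is easy, and is included so that the applications cover all subthreshold costs too.

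To describe nearby systems, let $\eps\in(0,1]$ and let $\Omega\subset\R^N$ be open. An \emph{$\eps$-solution in $\Omega$} is a continuous map $U:[0,+\infty)\times\Omega\to\mathsf K$, of class $W^{2,1}_{p,\mathrm{loc}}$ for $t>0$ and all $p<\infty$, such that
\[
\partial_tu-\Delta u-q_0\cdot\nabla u=u\,(f(U)+e_0),\qquad
\partial_tz_i-d_i\Delta z_i-q_i\cdot\nabla z_i=g_i(U)+e_i,
\]
for some measurable $q_i(t,x)$ and $e_i(t,x)$, $0\leq i\leq m$, bounded by $\eps$. In the critical case, the choice $e_0=-\eps$ gives the invader a negative linear growth rate.

\subsection{Results}

\subsubsection{Invasion below threshold}
Our main result says that the invader travels at a positive speed along any wide corridor that is initially close enough to the resident state. Nothing is assumed outside the corridor. We fix $\delta\in(0,\delta_0)$ and set $R=R_0+1$.

\begin{thm}\label{main}
Assume \textup{(A1)--(A3)}. There exist $c,\sigma>0$ and, for every $\nu\in(0,1)$, numbers $\eps\in(0,\nu)$ and $t_0\geq1$ with the following property. Let $\Gamma$ be a curve $s\mapsto x_s$, $s\geq0$, of finite or infinite length, parametrized by arc length. Let $U$ be an $\eps$-solution in the $\frac1\eps$-neighborhood of $\Gamma$ such that
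\[
|z(0,\cdot)|\leq\delta\ \text{ in the $R$-neighborhood of }\Gamma,\qquad \int_{B_{1/\nu}(x_0)}u(0,x)\,dx\geq\nu .
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $s$, $\displaystyle\max_{1\leq t\leq t_0+s/c}u(t,x_s)\geq\sigma$.
\item If $\Gamma$ is infinite and $\lim_{s\to+\infty}u(t,x_s)=0$ for each $t$, then $\displaystyle\sup_{s\geq ct}u(t,x_s)\geq\sigma$ for all $t\geq t_0$.
\end{enumerate}
\end{thm}

Solutions of \eqref{sys} are $\eps$-solutions for every $\eps$, so at the bifurcation any nonzero amount of the invader spreads. Moreover, for a given initial amount, the speed stays above $c$ as the growth rate $\lambda$ crosses zero. In particular, just above the linear threshold it exceeds $2\sqrt{\lambda}$.

\subsubsection{Threshold drives that a brake does not stop}
For a unit vector $e$, we say that \emph{$u$ invades in the direction $e$}, with constants $c,\sigma,t_0>0$, if
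\[
\max_{1\leq t\leq t_0+s/c}u(t,se)\geq\sigma\quad\text{for all }s\geq0,\qquad\quad
\sup_{s\geq ct}u(t,se)\geq\sigma\quad\text{for all }t\geq t_0.
\]
In the next two theorems the initial data are continuous, and the drive initially satisfies
\begin{equation}\label{data}
\int_{B_1}u(0,x)\,dx\geq\nu,\qquad u(0,x)\to0\ \text{ uniformly as }x\cdot e\to+\infty .
\end{equation}

\begin{thm}\label{thmbrake}
Let $N\leq2$ and $\nu\in(0,\frac12)$. There exist $a^\star>\frac12$ and $\eps>0$ such that the following holds whenever
\[
0<a\leq a^\star,\qquad \nu\leq b\leq1-\nu,\qquad \nu\leq h\leq1,\qquad|\nabla\log n|\leq\eps.
\]
If a solution of \eqref{brake} satisfies \eqref{data} and $v(0,x)\leq1-\nu$ for $x\cdot e\geq0$, then $u$ invades in the direction $e$, with constants depending only on $\nu$.
\end{thm}

The brake may thus be released at frequency $1-\nu$ everywhere, including ahead of the drive. The drive, if initially localized, then invades in every direction. In particular, coextinction fails in an open part of the range where it was conjectured in \cite{GCD}. The effect is purely spatial, since in a well-mixed population the same brake almost always succeeds.

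\begin{prop}\label{ode}
Let $a>\frac12$, $b\leq a$ and $2(1-b)(2a-1)<hb(1-a)$. Apart from at most two orbits, every spatially homogeneous solution of \eqref{brake} in the interior of $\mathsf T$ converges to $(0,0)$.
\end{prop}

The last inequality in the hypotheses holds whenever $hb>0$ and $a$ is close enough to $\frac12$.

\subsubsection{Threshold drives that demography does not stop}
For $\mu=0$, every threshold drive in \eqref{demo} dies out \cite{KGCD}. This is the only growth rate with that property.

\begin{thm}\label{thmdemo}
Let $N\leq2$, $\mu>0$ and $\nu\in(0,\frac12)$. There exists $a^\star>\frac12$ such that the following holds for $0<a\leq a^\star$. If a solution of \eqref{demo} satisfies \eqref{data} and $n_O(0,x)\geq\nu$ for $x\cdot e\geq0$, then $u$ invades in the direction $e$, with constants depending only on $\mu$ and $\nu$.
\end{thm}

For each $\mu\leq1$ this gives invading drives that are both threshold drives and eradication drives, in agreement with the simulations of \cite{GD}.

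\subsection{Structure of the paper}
Section 2 checks the assumptions for the two models, proves Proposition \ref{ode} and prepares two tools. Section 3 proves Theorem \ref{main} and deduces Theorems \ref{thmbrake} and \ref{thmdemo}. Section 4 discusses the hypotheses, other models and the biological meaning of the results. The standard parabolic facts (F1)--(F4) used throughout are stated in Appendix \ref{app}.

\section{Preliminaries}

\subsection{The assumptions in the gene drive models}\label{check}
Let $N\leq2$ and $0\leq a\leq\frac12$.

Consider \eqref{brake} with $n$ constant and $h>0$, and take $z=v$ and $\mathsf K=\mathsf T$. The mean fitness $w$ is a convex combination of $1$, $1-a$, $1-b$ and $1-hb$. Hence the nonlinearities are smooth, and (A1) holds with $\lambda=1-2a$, $g_u=0$ and $J=-hb$. If $a=\frac12$, then $f(u,0)=\frac{u(1-u)}{1+(1-u)^2}$, so $\kappa=\frac12$. This gives (A3). If $u\equiv0$, then $o=1-v$ solves
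\[
\partial_to-\Delta o=\frac bw\,o(1-o)\big(ho+(1-h)(1-o)\big).
\]
By (F4) and the scalar comparison principle, (A2) holds for every $\delta_0<1$.

For \eqref{demo}, take $z=n_O-1$, let $\mathsf K$ correspond to the invariant triangle $\{u,n_O\geq0,\ n\leq1\}$, and set $n_O/n=0$ where $n=0$. The functions $un_O/n$ and $n_O^2/n$ are Lipschitz continuous, so (A1) holds, again with $\lambda=1-2a$. If $a=\frac12$, then
\[
f=-\tfrac12u-\mu(u+z)+O(|U|^2),\qquad g=-u-\mu(u+z)+O(|U|^2).
\]
Thus $J=-\mu$ and $\kappa=-\frac12-\mu+(1+\mu)=\frac12$ for every $\mu>0$. If $u\equiv0$, then $\partial_tn_O-\Delta n_O=\mu n_O(1-n_O)$, and (A2) holds for every $\delta_0<1$ by (F4).

\subsection{The well-mixed drive--brake system}

\begin{proof}[Proof of Proposition \ref{ode}]
The ratios $X=u/o$ and $Y=v/o$ satisfy $X'=\frac owXP$ and $Y'=\frac owYQ$, where
\[
P=1-2a+(1-a)X-(1-hb)Y,\qquad Q=-hb+2(1-b)X-b(1-h)Y.
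\]
Set $X_0=\frac{2a-1}{1-a}$. By hypothesis $Q(X_0,0)<0$. If $X<X_0$ at some time, then $X$ and $Y$ decrease exponentially to $0$ from then on.

Suppose instead that $X\geq X_0$ for all $t\geq0$. Then $o\leq u/X_0$, so $u$ is small only near $(0,1)$, where $u'/u\leq-\frac12$ and $X'/X\leq-\frac12$. If $u$ ever became small it would remain so, and $X$ would tend to $0$. Hence $u$ is bounded away from $0$.

Let $\theta=\frac{2a-1}a$. All boundary orbits outside $[\theta,1]\times\{0\}$ approach $\{u=0\}$, so the $\omega$-limit set meets $\partial\mathsf T$ at most in this segment. The points $(1,0)$ and $(\theta,0)$ are hyperbolic saddles, with unstable manifolds in $\{o=0\}$ and $\{v=0\}$ respectively. By the Butler--McGehee lemma \cite{SW}, an $\omega$-limit set that strictly contains a saddle contains another point of its unstable manifold. The stable manifold of $(1,0)$ lies in $\{v=0\}$. So the $\omega$-limit set misses $(1,0)$, and therefore all of $(\theta,1]\times\{0\}$. It is thus either $\{(\theta,0)\}$, which happens for one interior orbit, or a compact subset of the interior.

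In the variables $(X,Y)$ we have
\[
\operatorname{div}\frac{(XP,YQ)}{X^2Y}=\frac{2a-1+(1-b)Y}{X^2Y}>0,
\]
which excludes periodic orbits. Also, $\det\frac{\partial(P,Q)}{\partial(X,Y)}=2(1-b)(1-hb)-(1-a)b(1-h)>0$. So there is at most one interior equilibrium, and it is a source. By the Poincar\'e--Bendixson theorem, the only orbit with an interior $\omega$-limit set is this equilibrium.
\end{proof}

\subsection{Recovery of the resident state}
We say that $x$ is \emph{calm at time $t$} if $|z(t,\cdot)|\leq\delta$ in $B_R(x)$. Calm regions expand as long as they do not meet the invader.

\begin{lem}\label{calm}
Assume \textup{(A1)} and \textup{(A2)}, and let $\eta>0$. There exist $T\geq2$ and $\sigma_1,\eps_1>0$ such that the following holds for every $\eps_1$-solution in $B_{1/\eps_1}(x)$. If $x$ is calm at time $t\geq0$ and $u(t+T,x)\leq\sigma_1$, then all points of $\overline B_1(x)$ are calm at time $t+T$, and $|U|\leq\eta$ in $[t+T,t+2T]\times\overline B_1(x)$.
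\end{lem}

\begin{proof}
Choose $T\geq 2$ so that the solutions described in (A2) satisfy $|z|\leq\frac12\min(\delta,\eta)$ in $[T-1,+\infty)\times\overline B_{R+1}$. If the lemma fails, there are $\frac1j$-solutions $U_j$ in $B_j$ that violate it with $t=0$, $x=0$ and $\sigma_1=\frac1j$.

Let $y\in B_{R_0}$. In $B_1(y)$, compare each component of $\pm z_j$ with $\delta+C|x-y|^2+C't$, where $C$ and $C'$ are large and independent of $j$. This gives a time $t'\in(0,1)$ such that $|z_j(t',\cdot)|\leq\delta_0$ in $B_{R_0}$ for all large $j$. By (F1), a subsequence converges to a solution of \eqref{sys} with $u(T,0)=0$, and $u\equiv0$ by (F3). So (A2) applies to the limit from time $t'$. By the choice of $T$, the conclusion holds for large $j$ in the subsequence, a contradiction.
\end{proof}

\subsection{Fujita's theorem in a cone}
The equation $\partial_tu-\Delta u=u^2$ has no positive global solution if $N\leq2$ \cite{Fujita,Hayakawa}. We need a localized version, which we prove by the classical test function method.

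\begin{lem}\label{fujita}
Let $N\leq2$ and $\kappa,c,C,t_1>0$. No positive function of class $C^{1,2}$ satisfies
\[
\partial_tu-\Delta u\geq\kappa u^2-Ct^{-7/6}u\qquad\text{in }\{t\geq t_1,\ |x|\leq ct\}.
\]
\end{lem}

\begin{proof}
For large $t$ set $L=\sqrt{t\log t}<ct$, $\phi=1-|x|^4/L^4$ and $M(t)=\int_{B_L}u\phi>0$. Since $L'/L\geq\frac1{2t}$ and $\Delta|x|^4\leq16|x|^2$,
\[
\partial_t\phi+\Delta\phi\geq\frac{2|x|^2(|x|^2-8t)}{tL^4}\geq-\frac{64}{t\log^2t}\,\phi\qquad\text{in }B_L.
\]
Indeed, the middle term is at least $-32/(t\log^2t)$, and it is negative only for $|x|^2<8t$, where $\phi\geq\frac12$. On $\partial B_L$, $\phi$ vanishes and its outward derivative is negative. Green's formula and the Cauchy--Schwarz inequality then give
\[
M'\geq-\omega(t)M+\frac{\kappa M^2}{\pi t\log t},\qquad\omega(t)=Ct^{-7/6}+\frac{64}{t\log^2t}.
\]
As $\omega$ is integrable at infinity, the positive function $M^{-1}\exp(\int_t^{+\infty}\omega)$ is well defined. Its derivative is at most $-\kappa/(\pi t\log t)$, which is not integrable. This is a contradiction.
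\end{proof}

\section{Proof of Theorem \ref{main}}

The main task is to show that, in the unperturbed system, the invader cannot stay away from a calm point forever (Proposition \ref{key}). By compactness this becomes a statement in bounded time and space. Such a statement survives perturbation and can be iterated along $\Gamma$. Passing from weak to uniform statements in this way is familiar from persistence theory; see \cite{DGM} for its use in spreading problems.

In the critical case the argument has three parts. First, far inside a region where $U$ is small, $u$ nearly solves $\partial_tu-\Delta u=\kappa u^2$. Second, Lemma \ref{fujita} then prevents a calm ball from expanding freely for long, so the invader is at all times present near some point of its boundary. Third, if the radius of this ball stays above $r$, that source produces at the center a density of order at least $r^{-3/2}$, however the boundary moves. This is more than the bound $r^{-2}$ allowed by the quadratic term.

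In Subsection \ref{small} we assume that we are in the critical case. We use the parabolic distance
\[
\dist((t,x),(s,y))=\max(|t-s|^{1/2},|x-y|),
\]
whose balls are $Q_d(t,x)=(t-d^2,t+d^2)\times B_d(x)$.

\subsection{Lemmas on small solutions}\label{small}
Let $\mathscr L=\partial_t-D\Delta-J$.

\begin{lem}\label{linear}
There is $C>0$ such that, for all $\ell\geq2$ and all $Z\in C^{1,2}(Q_\ell(P),\R^m)$,
\[
|Z(P)|\leq C\sup_{Q_\ell(P)}|\mathscr LZ|+\frac C\ell\sup_{Q_\ell(P)}|Z|.
\]
\end{lem}

\begin{proof}
A bounded solution of $\mathscr LZ=0$ in $\R\times\R^N$ vanishes. Indeed, its Fourier transform is a distribution annihilated by the smooth matrix $i\omega I+|\xi|^2D-J$, which is everywhere invertible by (A3). Consequently $\sup|Z|\leq C\sup|\mathscr LZ|$ for compactly supported $Z$. Otherwise we could normalize a sequence of counterexamples, translate their maxima to the origin, and obtain a nonzero bounded solution by interior estimates.

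Take $P=(0,0)$ and apply this inequality to $\chi(t/\ell^2,x/\ell)Z$, where $\chi$ is smooth, supported in $Q_{1/2}(P)$, and $\chi(P)=1$. The terms containing derivatives of $\chi$ are bounded by $C\ell^{-1}(|Z|+|\nabla Z|)$. In $Q_{\ell/2}(P)$, the interior gradient estimate gives $|\nabla Z|\leq C\sup_{Q_\ell(P)}(|Z|+|\mathscr LZ|)$, and the result follows.
\end{proof}

\begin{lem}\label{slave}
For every $A>0$ there is $C_A$ such that, if $d\geq8$ and $U$ solves \eqref{sys} with $|U|\leq Ad^{-2}$ in $Q_d(P)$, then
\[
|z+uJ^{-1}g_u|+|f(U)-\kappa u|\leq C_Ad^{-7/3}\qquad\text{at }P.
\]
\end{lem}

\begin{proof}
Since $\lambda=0$, we have $|f(U)|\leq C|U|$. So $\tilde u(t,x)=d^2u(P+(d^2t,dx))$ and $\partial_t\tilde u-\Delta\tilde u$ are bounded in $Q_1(0,0)$ in terms of $A$. Hence $\tilde u$ is uniformly $\frac12$-H\"older continuous in $Q_{1/2}(0,0)$ for the parabolic distance. With $\ell=d^{1/3}$ we obtain
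\[
|u-u(P)|\leq Cd^{-2}(\ell/d)^{1/2}=Cd^{-7/3}\qquad\text{in }Q_\ell(P).
\]
The function $Z=z+u(P)J^{-1}g_u$ is $O(d^{-2})$ and satisfies $\mathscr LZ=(u-u(P))g_u+O(d^{-4})$. Lemma \ref{linear} gives $|Z(P)|\leq Cd^{-7/3}$. Finally, $f(U)-\kappa u=f_z\cdot Z+O(d^{-4})$ at $P$.
\end{proof}

The hypothesis of Lemma \ref{slave} is automatically satisfied by small solutions. To see this we use the doubling and rescaling method of Pol\'a\v cik, Quittner and Souplet \cite{PQS}.

\begin{lem}\label{universal}
There exist $\eta_0\in(0,1)$ and $C_0>0$ such that, if $d>0$ and $U$ solves \eqref{sys} with $|U|\leq\eta_0$ in $Q_d(P)$, then
\[
|U|\leq C_0d^{-2}\quad\text{and}\quad|f(U)-\kappa u|\leq C_0d^{-7/3}\qquad\text{at }P.
\]
\end{lem}

\begin{proof}
It suffices to prove the first inequality. The second is trivial for $d\leq16$. For $d>16$ it follows by applying the first at each point of $Q_{d/2}(P)$ and then using Lemma \ref{slave}.

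Suppose that $|U_j|\leq\frac1j$ in $Q_{2d_j}(P_j)$ and $d_j^2|U_j(P_j)|\to+\infty$. Let $P_j'$ maximize $(d_j-\dist(\cdot,P_j))^2|U_j|$ on the closure of $Q_{d_j}(P_j)$. Set $M_j=|U_j(P_j')|$ and $d_j'=d_j-\dist(P_j',P_j)$. Then
\[
M_j\to0,\qquad M_j(d_j')^2\to+\infty,\qquad|U_j|\leq4M_j\ \text{ in }Q_{d_j'/2}(P_j').
\]
The functions $\tilde u_j(t,x)=M_j^{-1}u_j(P_j'+(M_j^{-1}t,M_j^{-1/2}x))$ take values in $[0,4]$ on cylinders that exhaust $\R\times\R^N$. Lemma \ref{slave}, with $A=4$ and $d=M_j^{-1/2}$, shows that on every compact set
\[
\partial_t\tilde u_j-\Delta\tilde u_j=\kappa\tilde u_j^2+O(M_j^{1/6}).
\]
It also gives $M_j=|U_j(P_j')|\leq Cu_j(P_j')+CM_j^{7/6}$, so $\liminf\tilde u_j(0,0)>0$. A subsequence converges to a nonnegative entire solution of $\partial_t\tilde u-\Delta\tilde u=\kappa\tilde u^2$ with $\tilde u(0,0)>0$. It is positive for $t>0$, contrary to Lemma \ref{fujita}.
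\end{proof}

\begin{lem}\label{cone}
Let $U$ solve \eqref{sys} in $(-1,+\infty)\times\R^N$ and let $c>0$. If $|U|\leq\eta_0$ in $\{t\geq0,\ |x|\leq ct\}$, then $u\equiv0$.
\end{lem}

\begin{proof}
For large $t$ and $|x|\leq ct/2$, the cone contains $Q_{\sqrt t/2}(t,x)$. So $f(U)\geq\kappa u-Ct^{-7/6}$ at such points, by Lemma \ref{universal}. Lemma \ref{fujita} and (F3) conclude.
\end{proof}

\subsection{A lemma on Brownian motion}
The calm ball can shrink abruptly, and we have no control on when it does. We therefore need an estimate that requires no regularity of its boundary. Let $(X_s)$ be Brownian motion in $\R^N$ with generator $\Delta$, started at $0$, and let $G_\tau(\xi)=(4\pi\tau)^{-N/2}e^{-|\xi|^2/4\tau}$.

\begin{lem}\label{occupation}
Let $\mathsf F\subset\R\times\R^N$ be a closed set such that $(t,x)\in\mathsf F$ and $|y|\geq|x|$ imply $(t,y)\in\mathsf F$. Let $r\geq e^2$, $P_s=(r^2-s,X_s)$ and $\zeta=\inf\{s\geq0:P_s\in\mathsf F\}$. Then, for all $\ell\geq1$,
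\[
\int_0^{r^2}\mathbb P\big(\zeta>s,\ \dist(P_s,\mathsf F)<\ell\big)\,ds\leq C\ell^2\log r,
\]
where $C$ depends only on $N$.
\end{lem}

\begin{proof}
Let $\tau=\ell^2\log r\geq2\ell^2$ and fix $s\geq\tau$. Let $\varrho$ be the minimum of $|y|$ over the points $(r^2-s',y)\in\mathsf F$ with $|s'-s|\leq\ell^2$. (If there is no such point, the integrand vanishes.) Fix a time $s'$ at which it is attained. Both $\varrho$ and $s'$ are deterministic, and
\[
\dist(P_s,\mathsf F)<\ell\ \Longrightarrow\ |X_s|>\varrho-\ell,\qquad\quad|X_{s'}|\geq\varrho\ \Longrightarrow\ \zeta\leq s+\ell^2.
\]
Set $\tau'=\tau+s'-s\in[\tau/2,3\tau/2]$. If $|\xi|\leq4\ell\log r$ and $|\xi'-\xi|\leq\ell$, then
\[
\frac{|\xi'|^2}{\tau'}-\frac{|\xi|^2}\tau\leq\frac{2\ell|\xi|+\ell^2}{\tau'}+\frac{\ell^2|\xi|^2}{\tau\tau'}\leq50,
\]
so $G_\tau(\xi)\leq CG_{\tau'}(\xi')$. The mass of $G_\tau$ outside $B_{4\ell\log r}$ is at most $Cr^{-2}$.

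The map $x\mapsto x+\ell x/|x|$ is injective, has Jacobian at least $1$, moves points by $\ell$, and sends $\{|x|>\varrho-\ell,\ x\neq0\}$ into $\{|x|>\varrho\}$. Changing variables by this map, we obtain for every $y$
\[
\int_{|x|>\varrho-\ell}G_\tau(x-y)\,dx\leq C\int_{|x|>\varrho}G_{\tau'}(x-y)\,dx+Cr^{-2}.
\]
By the Markov property at time $s-\tau$,
\begin{align*}
\mathbb P\big(\zeta>s,\ \dist(P_s,\mathsf F)<\ell\big)&\leq\mathbb P(\zeta>s-\tau,\ |X_s|>\varrho-\ell)\\
&\leq C\,\mathbb P(s-\tau<\zeta\leq s+\ell^2)+Cr^{-2}.
\end{align*}
The integral in $s$ of the last probability is at most $\tau+\ell^2$. The times $s<\tau$ contribute at most $\tau$.
\end{proof}

\subsection{The invader reaches every calm point}

\begin{prop}\label{key}
Assume \textup{(A1)--(A3)}. Let $\eta>0$ be small enough, and let $T,\sigma_1$ be given by Lemma \ref{calm}. There exists $\sigma_2\in(0,\sigma_1]$ with the following property. If $U$ solves \eqref{sys} in $[0,+\infty)\times\R^N$, the origin is calm at time $0$, and $u(kT,0)\leq\sigma_2$ for all integers $k\geq1$, then $u\equiv0$.
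\end{prop}

\begin{proof}
The constants are chosen in the following order: $\eta$; then $T$ and $\sigma_1$; then a large radius $r_0\geq e^2$; and finally $\sigma_2$. Write $T_k=kT$. Given $r_0$, by (F3) we can choose $\sigma_2\leq\sigma_1$ so small that the hypothesis implies $u(T_k,\cdot)\leq\sigma_1$ in $\overline B_{r_0}$ for all $k\geq1$. We assume that $u\not\equiv0$, so that $u>0$ for $t>0$, and seek a contradiction.

\smallskip
\emph{Step 1: the calm ball.} Set $\rho_0=0$ and, for $k\geq1$,
\[
l_k=\inf\{|y|:u(T_k,y)>\sigma_1\}\in[r_0,+\infty],\qquad\rho_k=\min(\rho_{k-1},l_k)+1.
\]
Then $\rho_k\geq\min(k,r_0)$. By Lemma \ref{calm} and induction, all points of $\overline B_{\rho_k}$ are calm at time $T_k$, and
\begin{equation}\label{quiet}
|U|\leq\eta\qquad\text{in }[T_k,T_{k+1}]\times\overline B_{\rho_k},\quad k\geq1.
\end{equation}

If $\lambda>0$, take $\eta$ so small that $f(U)\geq\lambda/2$ for $|U|\leq\eta$. Take $r_0$ so large that the first Dirichlet eigenvalue of $-\Delta$ in $B_{r_0}$ is less than $\lambda/2$. Then \eqref{quiet} forces $u$ to grow exponentially, which is impossible. From now on we are in the critical case, and $\eta\leq\eta_0$.

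\smallskip
\emph{Step 2: the invader stays near the boundary of the ball.} Call $k$ a \emph{contact} if $l_k<\rho_{k-1}$. In that case there is $y_k$ with $|y_k|=\rho_k-1$ and $u(T_k,y_k)=\sigma_1$. There is at least one contact, since otherwise $\rho_k=k$, and \eqref{quiet} contradicts Lemma \ref{cone}.

If $k$ is a contact and $k+1,\dots,k+j$ are not, then $\rho_{k+i}=\rho_k+i$ for $0\leq i\leq j$. By \eqref{quiet},
\[
|U(T_k+t,y_k+x)|\leq\eta\qquad\text{for }0\leq t\leq jT,\ |x|\leq t/T.
\]
We claim that $j<j_0$, for some $j_0$ independent of $k$, $U$ and $r_0$. If not, (F1) yields a limit of such translates that satisfies $u(0,0)=\sigma_1$ and $|U|\leq\eta$ in a full cone, contrary to Lemma \ref{cone}.

Now let $k$ be any index after the first contact, and let $k'\leq k$ be the latest contact. Then $k-k'<j_0$, so $0\leq\rho_k-|y_{k'}|\leq j_0$. By (F3), $u$ is bounded below in $[T_k,T_{k+1}]\times\overline B_{j_0+2}(y_{k'})$ by a positive constant independent of $k$, $U$ and $r_0$. For $\varrho\in[\rho_k,\rho_k+1]$, the ball $\overline B_{j_0+2}(y_{k'})$ covers a fraction at least $\frac1{\pi\varrho}$ of the sphere $\partial B_\varrho$. Let $\bar u(t,x)$ be the mean of $u(t,\cdot)$ over $\partial B_{|x|}$. We conclude that
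\begin{equation}\label{source}
\bar u(t,x)\geq\frac{c_1}{|x|}\qquad\text{for }t\in[T_k,T_{k+1}],\ \rho_k\leq|x|\leq\rho_k+1,
\end{equation}
where $c_1>0$ is independent of $k$, $U$ and $r_0$.

\smallskip
\emph{Step 3: the upper bound at the center.} Let $r\geq r_0$ be the infimum of $\rho_k$ over the indices $k\geq r_0$ that follow the first contact. Choose such an index $k_*$ with $\rho_{k_*}\leq2r$. Shift time, together with the $T_k$, so that $T_{k_*}=0$. Define
\[
\mathsf F=\bigcup_{k\geq k_*}[T_k,T_{k+1}]\times\{|x|\geq\rho_k\}.
\]
By \eqref{quiet}, $|U|\leq\eta$ in $\{t>0\}\setminus\mathsf F$. This set contains $Q_r(r^2,0)$, so Lemma \ref{universal} gives
\begin{equation}\label{upper}
u(r^2,0)\leq C_0r^{-2}.
\end{equation}

\smallskip
\emph{Step 4: the lower bound at the center.} Let $P=(t,x)\notin\mathsf F$ with $t>0$. Apply Lemma \ref{universal} with $d=\min(\dist(P,\mathsf F),\sqrt t)$, and recall that $|f(U)|\leq C\eta$ at $P$. We get $f(U(P))\geq-V(P)$, where
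\[
V(P)=C\min\big(\eta,\dist(P,\mathsf F)^{-7/3}\big)+C\min(1,t^{-7/6})
\]
and $C$ depends only on the system. Since $V$ is radial in $x$, averaging over spheres gives
\begin{equation}\label{super}
\partial_t\bar u-\Delta\bar u+V\bar u\geq0\qquad\text{in }\{t>0\}\setminus\mathsf F.
\end{equation}

Let $P_s$ and $\zeta$ be as in Lemma \ref{occupation}, and let $I=\int_0^{\min(\zeta,r^2)}V(P_s)\,ds$. For every $d>0$,
\[
\min(\eta,d^{-7/3})\leq\sum_{i\geq0}\eta\,2^{-7i/3}\,\mathbf 1_{\{d<2^{i+1}\eta^{-3/7}\}}.
\]
Lemma \ref{occupation} therefore yields
\[
\mathbb E\,I\leq C\sum_{i\geq0}\eta\,2^{-7i/3}\,4^{i+1}\eta^{-6/7}\log r+C\leq C_1\big(\eta^{1/7}\log r+1\big),
\]
where $C_1$ depends only on the system. By scaling, the event
\[
E=\Big\{|X_{r^2}|\geq2r,\ \max_{s\leq r^2}|X_s|\leq3r\Big\}
\]
has a probability $p>0$ that depends only on $N$. Our remaining requirement on $\eta$ is $C_1\eta^{1/7}\leq p/2$. It involves none of the constants chosen after $\eta$.

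On $E$ we have $P_{r^2}\in\mathsf F$, so $0<\zeta\leq r^2$. Then $P_\zeta\in[T_k,T_{k+1}]\times\{|x|\geq\rho_k\}$ for some $k\geq k_*$. Just before time $\zeta$ we have $|X_s|<\max(\rho_k,\rho_{k+1})\leq\rho_k+1$. So \eqref{source} applies at $P_\zeta$ and gives $\bar u(P_\zeta)\geq c_1/(3r)$.

By \eqref{super} and It\^o's formula, $\bar u(P_s)\exp(-\int_0^sV(P_{s'})\,ds')$, stopped at $\min(\zeta,r^2)$, is a bounded nonnegative supermartingale. Using Jensen's inequality conditionally on $E$, we find
\[
u(r^2,0)=\bar u(r^2,0)\geq\frac{c_1}{3r}\,\mathbb E\big[e^{-I}\mathbf 1_E\big]\geq\frac{c_1p}{3r}\,e^{-\mathbb E I/p}\geq\frac{c_1p}3\,e^{-C_1/p}\,r^{-3/2}.
\]
Since $r\geq r_0$ and no constant here depends on $r_0$, this contradicts \eqref{upper} once $r_0$ is large enough.
\end{proof}

\subsection{Main proof}
We fix $\eta,T,\sigma_1,\eps_1,\sigma_2$ as in Lemma \ref{calm} and Proposition \ref{key}.

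\begin{lem}\label{step}
For every $\nu\in(0,1)$ there exist $\eps(\nu)\in(0,\nu)$ and an integer $K(\nu)$ such that the following holds for every $\eps(\nu)$-solution in $B_{1/\eps(\nu)}(x)$. If $x$ is calm at time $t\geq0$ and $\int_{B_{1/\nu}(x)}u(t,\cdot)\geq\nu$, then $u(t+kT,x)>\sigma_2$ for some integer $k\in[1,K(\nu)]$.
\end{lem}

\begin{proof}
Otherwise there are $\frac1j$-solutions $U_j$ in $B_j$ that satisfy the hypotheses with $t=0$ and $x=0$, and such that $u_j(kT,0)\leq\sigma_2$ for $1\leq k\leq j$. For large $j$, the origin is calm at time $T$ by Lemma \ref{calm}, and $u_j(T,0)$ is bounded away from $0$ by (F2). By (F1), a subsequence converges to a solution of \eqref{sys}. For this solution the origin is calm at time $T$, $u(T,0)>0$, and $u(kT,0)\leq\sigma_2$ for all $k\geq1$. This contradicts Proposition \ref{key}, applied from time $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
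By the gradient bound in (F1), there is $\nu_1\in(0,\frac12)$, independent of $\nu$, such that
\begin{equation}\label{mass}
t\geq1,\quad|x-x'|\leq1,\quad u(t,x')>\sigma_2\qquad\Longrightarrow\qquad\int_{B_2(x)}u(t,\cdot)\geq\nu_1
\end{equation}
for every $\eps$-solution in $B_3(x)$. Set $K_1=K(\nu_1)$, $L=(K_1+2)T$ and
\[
c=\frac1{2K_1T},\qquad\eps=\min\Big(\eps_1,\eps(\nu),\eps(\nu_1),\frac1{L+1}\Big).
\]

Let $\tau(s)$ be the least integer $k\geq1$ such that $u(kT,x_s)>\sigma_2$, with $\tau(s)=+\infty$ if there is none. The point $x_s$ is calm at time $0$. By Lemma \ref{calm}, it is calm at time $kT$ for every $k<\tau(s)$. Lemma \ref{step} gives $\tau(0)\leq K(\nu)$. We claim that
\begin{equation}\label{lip}
\tau(s)\leq\tau(s')+K_1\qquad\text{if }|s-s'|\leq1.
\end{equation}
We may assume $\tau(s')<\tau(s)$. Then $x_s$ is calm at time $\tau(s')T$, and \eqref{mass} allows us to apply Lemma \ref{step} at that time with $\nu_1$ in place of $\nu$. This proves \eqref{lip}. Hence
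\begin{equation}\label{arrival}
\tau(s)\leq K(\nu)+K_1(s+1),
\end{equation}
which gives (i) for any $\sigma\leq\sigma_2$ and $t_0\geq(K(\nu)+K_1)T$.

For (ii), let $t$ be so large that $k=\lfloor t/T\rfloor-K_1-1\geq K(\nu)$. By the decay hypothesis, $\tau(s)>k$ for large $s$. Let $j\geq1$ be the least integer with $\tau(j)>k$. By \eqref{arrival}, $k<K(\nu)+K_1(j+1)$. So $j\geq ct$ for all $t\geq t_0$, if $t_0$ is large enough in terms of $\nu$. By \eqref{lip}, $k<\tau(j)\leq k+K_1$, whence $t-\tau(j)T\in[T,L]$. Now \eqref{mass} and (F2) give $u(t,x_j)\geq c_L\nu_1$. The theorem follows with $\sigma=\min(\sigma_2,c_L\nu_1)$.
\end{proof}

\subsection{Application to gene drives}

\begin{proof}[Proof of Theorems \ref{thmbrake} and \ref{thmdemo}]
Fix $(a,b,h)$ in the compact set $[0,\frac12]\times[\nu,1-\nu]\times[\nu,1]$. By Subsection \ref{check}, system \eqref{brake} with $n$ constant satisfies (A1)--(A3), and we may take $\delta_0=1-\frac\nu2$ and $\delta=1-\nu$. Apply Theorem \ref{main} to the ray $x_s=(R+s)e$, with $\min(\nu,\frac1{R+1})$ in place of $\nu$. Its hypotheses on the initial data hold. So does the decay hypothesis in (ii), by \eqref{data}, because $u$ solves a linear equation with bounded coefficients. The points $se$ with $s\leq R$ are covered by (F2).

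The functions $f$ and $g$ depend continuously on $(a,b,h)$ in the uniform norm. So, if $|\nabla\log n|\leq\eps/2$, the solutions of \eqref{brake} for all nearby parameters are $\eps$-solutions. They therefore invade with common constants. Finitely many such neighborhoods cover the compact set, and their union contains $[0,a^\star]\times[\nu,1-\nu]\times[\nu,1]$ for some $a^\star>\frac12$. This proves Theorem \ref{thmbrake}.

The same argument, with $z=n_O-1$ and the single parameter $a\in[0,\frac12]$, proves Theorem \ref{thmdemo}.
\end{proof}

\section{Discussion}

\subsection{On the assumptions}
In the critical case, neither $\kappa>0$ nor $N\leq2$ can be dropped, even for scalar equations. If $f=-u^2$, then $\kappa=0$ and all solutions decay. If $f=u(1-u)$ and $N\geq3$, small localized data decay \cite{Fujita,AW}.

Theorem \ref{main} does apply to radial solutions in any dimension, provided (A1)--(A3) hold in dimension one. As a function of $|x|$, such a solution solves the one-dimensional system with drifts of order $1/|x|$, so it is an $\eps$-solution far from the origin. The invader therefore spreads if it is present at a large enough radius and $|z|\leq\delta$ around and beyond that radius. We do not know what happens to large nonradial data when $N\geq3$.

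\subsection{On other models}
Consider the predator--prey system with an Allee threshold $\theta$, of the type studied in \cite{OL,PMV}:
\[
\partial_tu-\Delta u=\gamma u(u-\theta)(1-u)-uv,\qquad\partial_tv-\Delta v=v(u-\mu),\qquad\gamma,\mu>0.
\]
The set $\{0\leq u\leq1,\ v\geq0,\ u+v\leq M\}$ is invariant for large $M$. At $\theta=0$ we have $J=-\mu$ and $\kappa=\gamma$, and (A2) holds for every $\delta_0$. So, for $N\leq2$, a given initial amount of prey spreads at a positive speed if $\theta>0$ is small, whatever the initial predator distribution within this set.

Consider next the epidemic model with saturating treatment
\[
\partial_tI-\Delta I=I\Big(\beta S-\gamma-\frac\alpha{1+kI}\Big),\qquad\partial_tS-\Delta S=\mu(1-S)-\beta SI,
\]
with positive parameters, $\gamma\geq\mu$, and values in $\{S,I\geq0,\ S+I\leq1\}$. The reproduction number is $\mathcal R_0=\beta/(\gamma+\alpha)$. Take $u=I$ and $z=S-1$. Then (A2) is immediate, and at $\mathcal R_0=1$ we find $J=-\mu$ and $\kappa=\alpha k-\beta^2/\mu$. Hence, for $N\leq2$, whenever $\kappa>0$ the epidemic spreads at a positive speed for an interval of values $\mathcal R_0<1$.

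\subsection{On biological implications}
Theorem \ref{thmbrake} is compatible with the coextinction theorem of \cite{GCD}, since the quantifiers come in opposite orders. For a given threshold drive, a cheap enough brake succeeds. For a given brake with $hb>0$, a drive whose threshold is low enough escapes. The existence of a threshold is therefore not by itself a guarantee of reversibility. By Proposition \ref{ode}, neither is the success of the brake in a well-mixed population.

Our constants come from compactness arguments. We give no numerical value for $a^\star$, which may be close to $\frac12$; the simulations of \cite{GCD} show coextinction at $a=0.55$. We also do not describe the wake or prove that an exact asymptotic speed exists. Finally, the mechanism relies on regrowth from low densities, and its strength in finite populations is an open question.

\appendix
\section{Standard parabolic facts}\label{app}
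The constants below depend on the system and on the indicated quantities, but not on the solution or on $\eps\leq1$.
\begin{enumerate}[label=(F\arabic*)]
\item \emph{Interior estimates} \cite{Lieberman}. At a fixed positive distance from the parabolic boundary, $\eps$-solutions have uniformly bounded spatial gradients and local $W^{2,1}_p$ norms. Hence a sequence of $\frac1j$-solutions in $B_j$ has a subsequence that converges, locally uniformly in $(0,+\infty)\times\R^N$, to a classical solution of \eqref{sys}. The same holds for sequences of solutions of \eqref{sys}.

\item \emph{Lower bound.} For $L\geq1$ there is $c_L>0$ such that every $\eps$-solution in $B_{L+1}(x)$ satisfies
\[
u(t',y)\geq c_L\int_{B_L(x)}u(t,\cdot)\qquad\text{for }y\in B_L(x),\ t\geq0,\ 1\leq t'-t\leq L.
\]
This follows from Aronson's lower bound for the Green function \cite{Aronson}, since $u\geq0$ solves a linear equation with bounded coefficients.

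\item \emph{Positivity.} If $U$ solves \eqref{sys} in $(-1,+\infty)\times\R^N$, then either $u\equiv0$ or $u>0$ everywhere. This follows from $|\partial_tu-\Delta u|\leq Cu$, the strong maximum principle and the comparison principle for bounded functions. Combining this with (F1) gives a uniform version. For all $L,\sigma>0$ there is $\sigma'>0$ such that, if $u\geq\sigma$ at one point of $[0,L]\times\overline B_L$, then $u>\sigma'$ on this whole set.

\item \emph{Scalar invasion} \cite{AW}. Let $\varphi\in C^1([0,1])$ vanish at $0$ and $1$ and be positive in between. For every $\nu\in(0,1)$ there is $R_0$ such that the solution of $\partial_ty-\Delta y=\varphi(y)$ with $y(0,\cdot)=\nu\mathbf 1_{B_{R_0}}$ converges to $1$ locally uniformly.
\end{enumerate}

\end{document}
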